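\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Chromatic thresholds of hypergraphs under positive codegree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must the minimum positive codegree of an $r$-uniform hypergraph with a forbidden subhypergraph be to force it to be $C$-partite for a constant $C$? We answer this question for the expansion of every graph $F$ and for every $r$. If $\chi(F)=\ell+1>r$ and $m=\ell-r+1$, then the threshold is one of
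\[
\frac{m-1}{\ell-1},\qquad \max\left\{\frac{m}{\ell+1},\ \frac{2m-1}{2\ell-1}\right\},\qquad \frac{m}{\ell},
\]
and we characterize the graphs that give each value. This extends the theorem of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris to all uniformities. The middle value has a phase transition at $\ell=\frac{3r-2}{2}$.

We also prove a Brandt--Thomass\'e theorem for hypergraphs. An $n$-vertex $r$-uniform hypergraph with no generalized triangle and with positive codegree above $\frac{n}{r+1}$ is built from an Andr\'asfai or Vega graph, and is therefore $(r+2)$-partite. This determines the sharp threshold for every number of parts.
\end{abstract}

\section{Introduction}

Let $r\ge2$. An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. A \textbf{face} of $\cH$ is a subset of an edge. The \textbf{neighborhood} of a face $T$ is
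\[
N(T):=\{x\in V(\cH)\setminus T\colon T\cup\{x\}\text{ is a face}\}.
\]
The \textbf{minimum positive codegree} $\delta^+_{r-1}(\cH)$, introduced in~\cite{BLP21}, is the least value of $|N(S)|$ over the faces $S$ of size $r-1$. The faces of size two form the \textbf{shadow graph} $G_{\cH}$. We call $\cH$ \textbf{$k$-partite} if $\chi(G_\cH)\le k$, that is, if its vertices can be split into $k$ parts that meet every edge at most once.

Liu, Ma, Wang and Zhu~\cite{LMWZ24} extended a theorem of Bollob\'as~\cite{Bol78} by finding the positive codegree above which a $k$-partite $r$-graph has only one such partition. Their theorem assumes that a partition exists. We ask when positive codegree forces a partition with boundedly many parts to exist at all. For an $r$-graph $\mathcal F$, define the \textbf{positive codegree chromatic threshold} $\delta^+_\chi(\mathcal F)$ as the infimum of all $\gamma>0$ for which there is a constant $C$ such that every $\mathcal F$-free $r$-graph $\cH$ with $\delta^+_{r-1}(\cH)\ge\gamma|V(\cH)|$ is $C$-partite.

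For graphs this is the chromatic threshold of Erd\H{o}s and Simonovits~\cite{ES73}. It was found for the triangle by Thomassen~\cite{Tho02}, and for cliques by Goddard and Lyle~\cite{GL11} and Nikiforov~\cite{Nik10}. After work of Lyle~\cite{Lyl11} and of \L uczak and Thomass\'e~\cite{LT10}, it was determined for all graphs in~\cite{ABGKM13}. To state that result, let $F$ be a graph with $\chi(F)=\ell+1\ge3$.
\begin{itemize}
\item $F$ is of \textbf{forest type} if deleting some $\ell-1$ independent sets leaves a forest.
\item $F$ is \textbf{near-acyclic} if, in addition, these sets can be chosen so that one of them, $S$, has the following property: no vertex of $S$ has neighbors in both color classes of the same tree of the forest.
\end{itemize}

\begin{theorem}[Allen--B\"ottcher--Griffiths--Kohayakawa--Morris~\cite{ABGKM13}]\label{THM:graphs}
The chromatic threshold of $F$ is $\frac{\ell-2}{\ell-1}$ if $F$ is near-acyclic, $\frac{2\ell-3}{2\ell-1}$ if $F$ is of forest type but not near-acyclic, and $\frac{\ell-1}{\ell}$ otherwise.
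\end{theorem}

The \textbf{expansion} $F^{(r)}$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge of $F$, with different edges receiving disjoint sets. Our main theorem determines the threshold of every expansion. For $\ell\ge r$ we write
\[
m:=\ell-r+1\qquad\text{and}\qquad \lambda_{\ell,r}:=\max\left\{\frac{m}{\ell+1},\ \frac{2m-1}{2\ell-1}\right\}.
\]

\begin{theorem}\label{THM:main}
Let $r\ge2$ and let $F$ be a graph with $\chi(F)=\ell+1\ge2$. If $\ell<r$, then $\delta_\chi^+(F^{(r)})=0$. If $\ell\ge r$, then
\[
\delta^+_\chi(F^{(r)})=
\begin{cases}
\frac{m-1}{\ell-1}, &\text{if $F$ is near-acyclic},\\[3pt]
\lambda_{\ell,r}, &\text{if $F$ is of forest type but not near-acyclic},\\[3pt]
\frac m\ell, &\text{otherwise}.
\end{cases}
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The first term in $\lambda_{\ell,r}$ is the larger one exactly when $\ell<\frac{3r-2}{2}$, which never happens for graphs. The case $r=2$ is Theorem~\ref{THM:graphs}, and our proof does not assume it.

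\item One formula contains both Theorem~\ref{THM:main} and the main theorem of~\cite{LMWZ24}. The function
\[
d\mapsto\max\left\{\frac{md}{1+(\ell-2)d},\ \frac{m-1-(m-2)d}{\ell-1-(\ell-2)d}\right\}
\]
takes our three values at $d=0,\frac13,\frac12$. At $d=\frac14$ it equals their threshold for unique $\ell$-colorability.

\item Chromatic thresholds of hypergraphs have previously been studied for weak colorings, chiefly under vertex degree conditions~\cite{BBHLM16}. In that setting Gishboliner and Wei~\cite{GW26} characterized threshold zero, which also reproves the corresponding case of Theorem~\ref{THM:graphs}. Their bibliography lists a manuscript on hypergraphs with clique-free shadows. We have not seen it, and it may bear on the case $F=K_{\ell+1}$.

\item Theorem~\ref{THM:graphs} cannot simply be applied to $G_\cH$, whose minimum degree may be far too small. The main new ingredients are Propositions~\ref{PROP:A} and~\ref{PROP:B}, which build cliques by treating common neighbors with many non-neighbors first. They develop the induction on links of large color classes in~\cite{LMWZ24}, in a setting where no coloring is given. We also use the partition into types from~\cite{Lyl11,ABGKM13}, a form of the booster argument of~\cite{LT10}, and random sampling as in~\cite{Pik23}.
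\end{itemize}

The lower bounds come from two constructions, adapted from~\cite{ES73,LT10,ABGKM13}. Both use the fact~\cite{NZ04} that for every graph $\Gamma$ there are graphs of arbitrarily large girth and chromatic number $\chi(\Gamma)$ that are homomorphic to $\Gamma$. Fix $f\ge3$ and a large integer $C$.

\medskip\noindent\textbf{Construction $\mathcal E_k$.}
Let $k\ge r$. Take a balanced complete $k$-partite graph, and place inside one part a graph of girth greater than $f$ and chromatic number at least $C$. The edges of $\mathcal E_k$ are the $r$-cliques of the resulting graph.

\medskip\noindent\textbf{Construction $\mathcal B_t$.}
Let $\ell\ge r$ and $t\in\{1,2\}$. Let $M$ be large with $M\equiv C\pmod 2$. The Kneser graph on the $\frac{M-C}{2}$-subsets of $[M]$ has chromatic number $C+2$~\cite{Lov78}. Hence there is a graph $U$ of girth greater than $f$ and chromatic number $C+2$, together with a map $\phi\colon V(U)\to\{\pm1\}^M$ such that
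\begin{equation}\label{eq:kneser}
\|\phi(u)+\phi(u')\|_1=2C\qquad\text{for every }uu'\in U.
\end{equation}
Let $n_0$ be a large multiple of $2^M$. Add a set $W$ of $2n_0$ vertices, labeled by vectors $\phi(w)\in\{\pm1\}^M$ with all labels equally frequent. Join $u\in V(U)$ to $w\in W$ when $\langle\phi(u),\phi(w)\rangle>Cf$. Add $n_0$ further vertices joined to all of $W$, and call this graph $B$. The edges of $\mathcal B_t$ are the $r$-cliques of the join of $B$ with $\ell-2$ independent sets of size $tn_0$.

\medskip
For the triangle, much more than the threshold is known. Consider a triangle-free graph on $n$ vertices. If its minimum degree exceeds $\frac{2n}5$, it is bipartite~\cite{AES74}. If it exceeds $\frac{10n}{29}$, the graph is $3$-colorable~\cite{Jin95}. If it exceeds $\frac n3$, the graph is homomorphic to an Andr\'asfai or Vega graph and so is $4$-colorable, by the theorem of Brandt and Thomass\'e~\cite{BT} (see also~\cite{LPR24}).

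The \textbf{generalized triangle} is the $r$-graph
\[
\mathrm T_r:=\big\{\{1,\dots,r-1,r\},\ \{1,\dots,r-1,r+1\},\ \{r,r+1,\dots,2r-1\}\big\}.
\]
Answering a question from~\cite{HLYZZ22}, Liu, Ren and Wang~\cite{LRW24} extended the first of the three results above to $\mathrm T_r$. Our second theorem extends the whole picture.

\begin{theorem}\label{THM:structure}
Let $r\ge3$ and $n\ge r^2-1$. Let $\cH$ be a $\mathrm T_r$-free $r$-graph on $n$ vertices, none of them isolated, with $\delta^+_{r-1}(\cH)>\frac n{r+1}$. Then there is a partition $V(\cH)=V_1\cup\dots\cup V_{r-2}\cup W$ such that every edge has exactly one vertex in each $V_i$. Moreover, the graph $B=G_\cH[W]$ is triangle-free, and
\[
\delta(B)\ge\delta^+_{r-1}(\cH),\qquad |W|\le n-(r-2)\delta^+_{r-1}(\cH).
\]
In particular, $\delta(B)>|W|/3$, so $B$ is homomorphic to an Andr\'asfai or Vega graph.
\end{theorem}

\begin{corollary}\label{CORO:profile}
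Let $r\ge3$ and $n\ge r^2-1$, and let $\cH$ be an $n$-vertex $\mathrm T_r$-free $r$-graph. Then $\cH$ is
\[
\begin{array}{ll}
r\text{-partite} & \text{if }\ \delta^+_{r-1}(\cH)>\frac{2n}{2r+1},\\[3pt]
(r+1)\text{-partite} & \text{if }\ \delta^+_{r-1}(\cH)>\frac{10n}{10r+9},\\[3pt]
(r+2)\text{-partite} & \text{if }\ \delta^+_{r-1}(\cH)>\frac{n}{r+1}.
\end{array}
\]
All three constants are optimal, and $\delta_\chi^+(\mathrm T_r)=\frac1{r+1}$.
\end{corollary}

The first line is the theorem of~\cite{LRW24}. The shadow graph of $\mathrm T_r$ contains $K_{r+1}$. By Fact~\ref{FACT:shadow} below, both results therefore apply also to $K_{r+1}^{(r)}$-free $r$-graphs when $n$ is large.

We prove Theorem~\ref{THM:main} in Section~\ref{SEC:main}, and Theorem~\ref{THM:structure} and Corollary~\ref{CORO:profile} in Section~\ref{SEC:structure}. Section~\ref{SEC:remarks} lists what remains open.

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

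\subsection{Preliminaries}

We write $T+x$ for $T\cup\{x\}$ and $T-x$ for $T\setminus\{x\}$. For a non-isolated vertex $x$, the set $N(x)$ is its neighborhood in $G_\cH$. Cliques are always cliques of $G_\cH$, and they are counted as ordered tuples. If $T\subseteq T'$ are faces, then $N(T')\subseteq N(T)$. In particular, $|N(T)|\ge\delta^+_{r-1}(\cH)$ whenever $|T|\le r-1$. The \textbf{link} of a face $T$ is the $(r-|T|)$-graph $\{e\setminus T\colon T\subseteq e\in\cH\}$ on $N(T)$.

\begin{fact}\label{FACT:shadow}
If $\cH$ contains $F^{(r)}$, then $G_\cH$ contains $F$. The converse holds when $\delta^+_{r-1}(\cH)\ge|V(F^{(r)})|$.
\end{fact}
\begin{proof}
The first statement is clear. For the second, consider the edges $xy$ of a copy of $F$ in turn. Take an edge of $\cH$ containing $x$ and $y$, and replace its other vertices one at a time by vertices not used so far.
\end{proof}

We use three standard tools. The first is a theorem of Erd\H{o}s~\cite{Erd64}. The other two follow from the regularity lemma and the counting lemma~\cite{KS96}. A pair is \textbf{$(\xi,d)$-regular} if it is $\xi$-regular and has density at least $d$.
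\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For fixed $j,f$ and large $n$, an $n$-vertex graph with $\Omega(n^j)$ cliques of size $j$ contains every $j$-colorable graph on $f$ vertices.

\item\label{R2} For all $j$ and $\eta>0$ there is $d>0$ such that the following holds for every $\xi\in(0,d)$. Every large $n$-vertex graph has a partition into boundedly many equal \textbf{clusters} and at most $\xi n$ other vertices, with this property. Whenever $X_1\times\dots\times X_j$ contains at least $\eta n^j$ cliques, there are distinct, pairwise $(\xi,d)$-regular clusters $W_1,\dots,W_j$ with $|X_i\cap W_i|\ge d|W_i|$ for all $i$.

\item\label{R3} Let $W_1,\dots,W_j$ be such clusters, and let $F'$ be a properly $j$-colored graph. Give each vertex of color $i$ a target set in $W_i$ of size at least $c|W_i|$. If $\xi$ is small in terms of $c$, $d$ and $F'$, then there are $\Omega(n^{|V(F')|})$ embeddings of $F'$ that send every vertex into its target set.
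\end{enumerate}
To obtain~\ref{R2}, take a $\xi$-regular partition with at least $1/\xi$ clusters. Only $O_j(d)\,n^j$ cliques of $X_1\times\dots\times X_j$ fail to lie in clusters of the required kind.

We also need a way to find trees whose edges share many extensions.

\begin{proposition}\label{PROP:tree}
Let $T$ be a tree with at least one edge and color classes $T^0,T^1$, and let $0<p\le1$. There are $K,\kappa>0$ with the following property. Let $\Gamma$ be a bipartite graph with parts $P^0,P^1$ and average degree at least $K$. Suppose that each edge $e$ of $\Gamma$ is assigned an event $A_e$ of probability at least $p$ in a finite probability space. Then $\Gamma$ contains a copy of $T$, with $T^i\subseteq P^i$, such that $\Pr\big(\bigcap_{e\in T}A_e\big)\ge\kappa$.
\end{proposition}
\begin{proof}
Put $\kappa=(p/4)^{e(T)}$ and $K=2|V(T)|^2/\kappa$. Passing to a subgraph, we may assume that $\delta(\Gamma)\ge K/2$.

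For each outcome $\omega$, start with the edges $e$ such that $\omega\in A_e$. Repeatedly delete all edges at a vertex $x$ whose current degree is positive but less than $\frac p4d_\Gamma(x)$. At most $\frac p2e(\Gamma)$ edges are deleted, so the remaining graph $\Gamma_\omega$ has at least $\frac p2e(\Gamma)$ edges on average over $\omega$.

Map one edge of $T$ to a uniformly random edge of $\Gamma$, respecting the parts. Map each further vertex to a uniformly random neighbor of the image of its parent. The image lies in $\Gamma_\omega$ with probability at least $\frac{e(\Gamma_\omega)}{e(\Gamma)}(p/4)^{e(T)-1}$. Averaging over $\omega$, the expected value of $\Pr(\bigcap_{e\in T}A_e)$ is at least $2\kappa$. The map fails to be injective with probability at most $2|V(T)|^2/K=\kappa$. So some injective map works.
\end{proof}

\subsection{Two key propositions}

Let $\mu$ be a nonnegative weighting of $V=V(\cH)$. Write $\delta_\mu$ for the least value of $\mu(N(S))$ over the faces $S$ of size $r-1$. Call a vertex \textbf{positive} if its weight is positive. The next two propositions are proved in Sections~\ref{SEC:A} and~\ref{SEC:B}.

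\begin{proposition}\label{PROP:A}
Let $r\ge2$, $k\ge r-1$ and $s>0$. Suppose that $\mu(V)\le ks$ and $\delta_\mu>(k-r+1)s$. Then for every $uv\in G_\cH$ there is a clique $(x_1,\dots,x_k)$ of positive vertices such that
\begin{equation}\label{eq:tuple}
x_1,\dots,x_{k-1}\in N(u)\cap N(v)\qquad\text{and}\qquad x_k\in N(u).
\end{equation}
\end{proposition}

\begin{proposition}\label{PROP:B}
Let $\ell\ge r\ge2$. Suppose that $G_\cH$ is $K_{\ell+1}$-free, $\mu(V)=1$ and $\delta_\mu>\lambda_{\ell,r}$. Then for every $uv\in G_\cH$, the set $N(u)\cup N(v)$ contains a clique of $\ell$ positive vertices.
\end{proposition}

We apply them in the following counting form.

\begin{corollary}\label{CORO:count}
For all $k\ge r-1\ge1$, $\ell\ge r$ and $\eps>0$ there is $\eta>0$ such that the following hold for every $n$-vertex $r$-graph $\cH$ and every $uv\in G_\cH$.
\begin{enumerate}[label=(\roman*)]
\item\label{count1} If $\delta^+_{r-1}(\cH)\ge\big(\frac{k-r+1}{k}+\eps\big)n$, then at least $\eta n^k$ cliques $(x_1,\dots,x_k)$ satisfy~\eqref{eq:tuple}.
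\item\label{count2} If $\delta^+_{r-1}(\cH)\ge(\lambda_{\ell,r}+\eps)n$, then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $G_\cH$ has at least $\eta n^{\ell+1}$ cliques of size $\ell+1$;
\item $N(u)\cap N(v)$ has at least $\eta n^{\ell-1}$ cliques of size $\ell-1$;
\item $N(u)\cup N(v)$ has at least $\eta n^{\ell}$ cliques of size $\ell$.
\end{enumerate}
\end{enumerate}
\end{corollary}
\begin{proof}
Choose $z_1,\dots,z_M\in V(\cH)$ independently and uniformly, where $M$ is a large constant. Let $\mu$ be their empirical distribution, and let $U=\{u,v,z_1,\dots,z_M\}$.

Fix at most $r-1$ positions in the list $u,v,z_1,\dots,z_M$, and condition on their values. If these form a face $T$, then Hoeffding's inequality gives
\[
\mu(N(T))\ge\delta^+_{r-1}(\cH)/n-\eps/2
\]
except with probability $e^{-\Omega(\eps^2M)}$. There are $O(M^{r-1})$ choices of positions. So with probability at least $\frac12$, this bound holds for all faces $T\subseteq U$ with $|T|\le r-1$. In that event $\{u,v\}$ extends to an edge of $\cH[U]$, and $\cH[U]$ satisfies $\delta_\mu\ge\delta^+_{r-1}(\cH)/n-\eps/2$.

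For~\ref{count1}, Proposition~\ref{PROP:A} with $s=1/k$ gives a clique of sample points that satisfies~\eqref{eq:tuple}. By a union bound over index tuples, a uniformly random $k$-tuple is such a clique with probability at least $1/(2M^k)$.

For~\ref{count2}, suppose first that the shadow graph of $\cH[U]$ contains $K_{\ell+1}$. Removing $u$ and $v$ from this clique leaves a clique of sample points of one of the three listed kinds. Otherwise, Proposition~\ref{PROP:B} gives a clique of sample points of the third kind. One kind therefore appears with probability at least $\frac16$, and the same union bound applies.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}}

Put $f=|V(F)|$.

\begin{proof}[Proof of the lower bounds]
Let $\ell\ge r$. The shadow graph of $\mathcal E_k$ has chromatic number at least $C$. Every face of size $r-1$ misses at least $k-r+1$ parts, so the positive codegree is at least a $\frac{k-r+1}{k}$ fraction of the number of vertices. Every $f$-vertex subgraph of the shadow graph becomes a forest after deleting $k-1$ independent sets.

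Thus $\mathcal E_\ell$ is $F^{(r)}$-free unless $F$ is of forest type, which gives the bound $\frac m\ell$. If $m\ge2$, then $\mathcal E_{\ell-1}$ is always $F^{(r)}$-free, because $\chi(F)>\ell$. This gives the bound $\frac{m-1}{\ell-1}$, which is trivial when $m=1$.

Now consider $\mathcal B_t$. Suppose that $u,u'\in V(U)$ are joined in $U$ by a path of odd length less than $f$. An alternating sum of~\eqref{eq:kneser} gives $\|\phi(u)+\phi(u')\|_1\le2Cf$, so $u$ and $u'$ have no common neighbor in $W$. Hence $B$ is triangle-free. Moreover, any copy of $F$ in the shadow graph of $\mathcal B_t$ would show that $F$ is near-acyclic, with $S$ its part in $W$.

Let $M$ and then $n_0$ tend to infinity. By the central limit theorem, each vertex of $U$ is joined to a $\frac12-o(1)$ fraction of $W$. So $B$ has $(3+o(1))n_0$ vertices and minimum degree $(1-o(1))n_0$. A face of size $r-1$ with $0$, $1$ or $2$ vertices in $B$ has degree at least $(1-o(1))n_0$ times
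\[
3+(m-2)t,\qquad 1+(m-1)t,\qquad\text{or}\qquad mt,
\]
respectively. The middle quantity is the smallest for both values of $t$. The relative positive codegree is therefore at least $\frac{1+(m-1)t}{3+(\ell-2)t}-o(1)$, and $t=1,2$ give the two terms of $\lambda_{\ell,r}$. Finally, every edge of $U$ lies in an $r$-clique, so $\mathcal B_t$ is not $C$-partite.
\end{proof}

For the upper bounds, fix $\eps>0$. Let $\cH$ be a nonempty $F^{(r)}$-free $r$-graph on $n$ vertices whose positive codegree exceeds the claimed threshold by $\eps n$, and put $G=G_\cH$. We must bound $\chi(G)$. All constants below depend only on $F$, $r$ and $\eps$. We may assume that $n$ is large, so $G$ is $F$-free by Fact~\ref{FACT:shadow}.

\begin{proof}[Proof of the upper bounds $0$ (for $\ell<r$) and $\frac m\ell$]
Apply Corollary~\ref{CORO:count}\ref{count1} with $k=\max\{\ell,r-1\}$. Every edge of $G$ has $\Omega(n^{k-1})$ cliques of size $k-1$ in its common neighborhood. Since $G$ has $\Omega(n^2)$ edges, it has $\Omega(n^{k+1})$ cliques of size $k+1$. By~\ref{R1} it contains $F$. So there is no such $\cH$ for large $n$.
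\end{proof}

\begin{proof}[Proof of the upper bound $\lambda_{\ell,r}$ when $F$ is of forest type]
Call $uv\in G$ \textbf{$\rho$-rich} if $N(u)\cap N(v)$ contains at least $\rho n^{\ell-1}$ cliques of size $\ell-1$.

\begin{claim}\label{CLAIM:rich}
For every fixed $\rho>0$, the $\rho$-rich edges form a graph of bounded degeneracy. Also, only boundedly many vertices have at least $\rho n^\ell$ cliques of size $\ell$ in their neighborhood.
\end{claim}
\begin{proof}
Let $T$ be a tree containing the forest obtained from $F$. If the degeneracy is too large, the $\rho$-rich edges contain a bipartite graph of large average degree. Apply Proposition~\ref{PROP:tree}, where $A_{uv}$ is the event that a random $(\ell-1)$-tuple is a clique in $N(u)\cap N(v)$. We obtain a copy of $T$ whose common neighborhood contains $\Omega(n^{\ell-1})$ cliques of size $\ell-1$. By~\ref{R1}, $G$ contains $F$, a contradiction.

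A vertex as in the second statement lies on at least $\rho n/2$ edges that are $\frac\rho2$-rich. By the first statement there are only $O(n)$ such edges in total.
\end{proof}

Take $\eta$ from Corollary~\ref{CORO:count}\ref{count2}. Its outcome (a) is impossible by~\ref{R1}. Take $d$ and a partition from~\ref{R2} with $j=\ell$ and $\xi$ sufficiently small. The \textbf{type} of a vertex $x$ is the set of clusters $W$ with $|N(x)\cap W|\ge\frac d2|W|$.

Let $uv$ be an edge that is not $\eta$-rich and whose ends have the same type. Outcome (c) holds, so there are pairwise $(\xi,d)$-regular clusters $W_1,\dots,W_\ell$ in each of which $N(u)\cup N(v)$ has density at least $d$. Each $W_i$ belongs to the type of $u$ or of $v$, and hence to the type of $u$. By~\ref{R3}, $N(u)$ contains $\Omega(n^\ell)$ cliques of size $\ell$. By Claim~\ref{CLAIM:rich}, there are only boundedly many such vertices $u$.

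Give each of these vertices its own color. Color every other vertex by the pair consisting of its type and its color in a bounded proper coloring of the $\eta$-rich edges. This coloring of $G$ is proper and uses boundedly many colors.
\end{proof}

\begin{proof}[Proof of the upper bound $\frac{m-1}{\ell-1}$ when $F$ is near-acyclic]
Partition $F$ into independent sets $I_1,\dots,I_{\ell-2},S$ and a forest with trees $T_1,\dots,T_L$, as in the definition. Label the color classes of each tree $0$ and $1$. Every $x\in S$ has a pattern $\sigma(x)\in\{0,1\}^L$ such that its neighbors in $T_i$ lie in class $\sigma(x)_i$. Let $T$ be a tree with at least one edge that contains each $T_i$, respecting the labels.

We choose the constants in the following order. Take $\eta$ from Corollary~\ref{CORO:count}\ref{count1} with $k=\ell-1$, and $d$ from~\ref{R2} with $j=\ell-1$. Take $K$ and $\kappa$ from Proposition~\ref{PROP:tree} for $T$ and $p=(d/2)^{\ell+2^L}$. Put
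\[
c=\kappa^L,\qquad J=\lceil2\ell/(cd)\rceil,\qquad c'=c\,(d/2)^J .
\]
Choose $\xi$ small enough for~\ref{R3} with target density $c'$, and take a partition as in~\ref{R2}. Finally, put $C_J=2$ and
\[
C_j=\big(2K+L|V(T)|+2\big)(2C_{j+1})^{\ell+2^L}\qquad\text{for }0\le j<J.
\]

For an edge $uv$, call $N(u)$ and $N(v)$ its \textbf{$0$-sets}. For $1\le i\le\ell-2$, call $N(u)\cap N(v)$ its \textbf{$i$-set}. By Corollary~\ref{CORO:count}\ref{count1} and~\ref{R2}, each edge $uv$ has pairwise $(\xi,d)$-regular clusters $W_0,\dots,W_{\ell-2}$ such that $N(u)$ has density at least $d$ in $W_0$, and $N(u)\cap N(v)$ has density at least $d$ in each of the others.

Classify the edges by this tuple. Classify the vertices by the set of clusters in which their neighborhood has density at least $d$. There are boundedly many classes. Chromatic number is subadditive over vertex partitions and submultiplicative over edge partitions. So if $\chi(G)$ is sufficiently large, there is a subgraph $\Gamma_0$ with $\chi(\Gamma_0)\ge C_0$ whose vertices lie in one class and whose edges share one tuple $(W_0,\dots,W_{\ell-2})$. For $0\le i\le\ell-2$, every $i$-set of every edge of $\Gamma_0$ then has density at least $d$ in $W_i$. We derive a contradiction by embedding $F$.

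An edge is \textbf{poor} for a set $X\subseteq W_i$ if each of its $i$-sets has density less than $d/2$ in $X$.

\begin{claim}\label{CLAIM:boost}
There are $j<J$, a graph $\Gamma\subseteq\Gamma_0$ with $\chi(\Gamma)\ge C_j$, and sets $X_i\subseteq W_i$ with $|X_i|\ge(d/2)^J|W_i|$, such that the following holds. For every $i$ and every $X\subseteq X_i$ with $|X|\ge c|X_i|$, the edges of $\Gamma$ that are poor for $X$ form a graph of chromatic number less than $C_{j+1}$.
\end{claim}
\begin{proof}
Start with $j=0$, $\Gamma=\Gamma_0$, $X_i=W_i$ and $\rho_i=d$. We maintain that every $i$-set of every edge of $\Gamma$ has density at least $\rho_i$ in $X_i$.

Suppose that some $X\subseteq X_i$ violates the conclusion. Replace $\Gamma$ by the graph of edges poor for $X$, replace $X_i$ by $X_i\setminus X$, and increase $j$ by one. Put $x=|X|/|X_i|\ge c$. Each $i$-set of a poor edge has at least $(\rho_i-dx/2)|X_i|\ge\frac d2|X_i|$ vertices in $X_i\setminus X$. So $X_i$ keeps at least a $d/2$ fraction of its vertices, and the new densities are at least
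\[
\frac{\rho_i-dx/2}{1-x}\ge\rho_i+\frac{cd}{2}.
\]
We increase $\rho_i$ by $cd/2$. Since $\sum_i\rho_i\le\ell-1$ throughout, the process stops in fewer than $J$ steps.
\end{proof}

We now find disjoint copies of $T$ one at a time. After $s$ copies have been found, we keep sets $Z_i\subseteq X_i$ for $1\le i\le\ell-2$ and $Y_\sigma\subseteq X_0$ for $\sigma\in\{0,1\}^s$, such that:
\begin{itemize}
\item each of them is at least a $\kappa^s$ fraction of the corresponding set $X_i$ or $X_0$;
\item each $Z_i$ is completely joined to all the copies;
\item for every $h\le s$, the set $Y_\sigma$ is completely joined to class $\sigma_h$ of the $h$-th copy.
\end{itemize}
For $s=0$, take $Z_i=X_i$ and $Y_\emptyset=X_0$.

Let $s<L$. Delete from $\Gamma$ all edges that are poor for one of the current sets. For each $Y_\sigma$, also delete the edges for which exactly one $0$-set has density less than $d/2$ in $Y_\sigma$; these edges form a bipartite graph. Then delete the vertices of the earlier copies. By Claim~\ref{CLAIM:boost} and the definition of $C_j$, what remains has chromatic number at least $2K+2$. It therefore contains a bipartite graph of average degree at least $K$, with parts $P^0$ and $P^1$.

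Choose independently and uniformly a vertex $z_i\in Z_i$ for each $i$, and two vertices $y^0_\sigma,y^1_\sigma\in Y_\sigma$ for each $\sigma$. For an edge $uv$ with $u\in P^0$ and $v\in P^1$, let $A_{uv}$ be the event that
\[
z_i\in N(u)\cap N(v),\quad y^0_\sigma\in N(u),\quad y^1_\sigma\in N(v)\qquad\text{for all $i$ and $\sigma$}.
\]
This event has probability at least $p$. Proposition~\ref{PROP:tree} gives a copy of $T$ on which these events hold simultaneously with probability at least $\kappa$. Their intersection is a product set, so each of its factors has relative size at least $\kappa$. We take these factors as the new sets $Z_i$, $Y_{\sigma0}$ and $Y_{\sigma1}$.

After $L$ steps, embed $T_h$ in the $h$-th copy of $T$. Each final set contains at least a $c'$ fraction of its cluster. By~\ref{R3}, we can embed the rest of $F$, avoiding the copies of $T$, with $I_i$ going into $Z_i$ and each $x\in S$ going into $Y_{\sigma(x)}$. This gives $F\subseteq G$, a contradiction.
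\end{proof}

\subsection{Proof of Proposition~\ref{PROP:A}}\label{SEC:A}

We use induction on $r$. Throughout, a vertex counts as a non-neighbor of itself.

Let $r=2$. Every non-isolated vertex has a neighborhood of weight greater than $(k-1)s$ and a non-neighborhood of weight less than $s$. So any $k$ or fewer such vertices have a positive common neighbor. For $i\le k-1$, choose $x_i$ adjacent to $u,v,x_1,\dots,x_{i-1}$. Then choose $x_k$ adjacent to $u,x_1,\dots,x_{k-1}$.

Let $r\ge3$. Suppose that some positive $q\in N(\{u,v\})$ has $\mu(N(q))\le(k-1)s$. Then the link of $q$ satisfies the hypotheses with parameters $(k-1,r-1,s)$, and $\{u,v\}$ is one of its faces. Put $q$ in front of the clique given by induction.

Otherwise, every positive vertex of $N(\{u,v\})$ has a non-neighborhood of weight less than $s$. Extend $\{u,v\}$ by $r-3$ positive vertices to a face $S$ of size $r-1$. We have $N(S)\subseteq N(\{u,v\})$ and $\mu(N(S))>(k-r+1)s$. So we can greedily choose a clique $y_0,\dots,y_{k-r+1}$ of positive vertices in $N(S)$. These vertices, together with $S\setminus\{u,v\}$, form $x_1,\dots,x_{k-1}$.

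The set $S-v+y_0$ is also a face of size $r-1$, and its neighborhood has weight greater than $(k-r+1)s$. This neighborhood therefore contains a positive vertex adjacent to all of $y_1,\dots,y_{k-r+1}$. Take it as $x_k$. \qed

\subsection{Proof of Proposition~\ref{PROP:B}}\label{SEC:B}

Put $\delta=\delta_\mu$, $b=\frac1{\ell+1}$ and $a=\frac{2}{2\ell-1}$. Then $b<a$, and the hypothesis reads
\begin{equation}\label{eq:hyp}
\delta>mb\qquad\text{and}\qquad\delta>\left(m-\tfrac12\right)a .
\end{equation}
We first note that
\begin{equation}\label{eq:link}
\mu(N(T))\ge\frac{\ell-|T|}{m}\,\delta\qquad\text{for every face $T$ with }|T|\le r-1.
\end{equation}
For $|T|=r-1$ this is the definition of $\delta$. Suppose that it fails for a smaller face $T$. Apply Proposition~\ref{PROP:A} to the link of $T$, with $k=\ell-|T|$ and $s=\mu(N(T))/k$. It gives a clique of size $k+1$ in $N(T)$, and hence a copy of $K_{\ell+1}$, a contradiction.

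We build a set $Q$ of positive vertices such that $Q+u$ and $Q+v$ are faces, starting from $Q=\emptyset$. Let $Y$ be the set of vertices adjacent to all of $Q$. The \textbf{candidates} are the positive vertices of $N(Q+u)\cap N(Q+v)$, and the \textbf{cost} of a candidate $q$ is $\mu(Y\setminus N(q))$. As long as $|Q|<r-2$ and some candidate has cost greater than $b$, add a candidate of maximum cost to $Q$. During this process the set of candidates only shrinks, and costs only decrease.

From now on all notation refers to the final state. Put
\[
j=|Q|,\qquad k=\ell-2-j,\qquad D=\frac{(k+1)\delta}{m}.
\]
For $y\in N(Q)$, write $N_y=N(Q+y)$. Then $N_y\subseteq Y$, and $\mu(N_y)\ge D$ by~\eqref{eq:link}.

\begin{claim}\label{CLAIM:t}
There is $t>0$ such that every candidate has cost at most $t$, and
\begin{equation}\label{eq:star}
\mu(Y)\le(k+3)t\qquad\text{and}\qquad 3D>\mu(Y)+2kt .
\end{equation}
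\end{claim}
\begin{proof}
If $j<r-2$, take $t=b$. Every candidate has cost at most $b$, because the process has stopped. Also $\mu(Y)\le1-jb=(k+3)b$ and $D>(k+1)b$, which gives~\eqref{eq:star}.

Suppose that $j=r-2$, so that $k=m-1$ and $D=\delta$. Let $t$ be the minimum of $a$ and the costs at which the vertices of $Q$ were added. Then $b\le t\le a$, and
\[
\mu(Y)\le1-(r-2)t\le(k+3)t.
\]
If $t<a$, then every candidate has cost at most $t$ by the greedy choice. If $t=a$, then every candidate $q$ satisfies $N_q\subseteq Y\cap N(q)$. By~\eqref{eq:hyp}, its cost is at most
\[
1-(r-2)a-\delta<\left(m+\tfrac12\right)a-\left(m-\tfrac12\right)a=a.
\]
Finally, $\mu(Y)+2kt\le1+(2m-r)t$. The right-hand side is linear in $t$. It equals $3mb$ at $t=b$ and $3(m-\frac12)a$ at $t=a$. By~\eqref{eq:hyp}, it is less than $3\delta$ on the whole interval $[b,a]$.
\end{proof}

Let $Q'$ be a maximal clique of candidates. Since $\{u,v\}\cup Q\cup Q'$ is a clique, we have $|Q'|\le k$. Let $Z$ be the set of vertices of $Y$ that are non-neighbors of some vertex of $Q'$. Then $\mu(Z)\le|Q'|t$. By the maximality of $Q'$,
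\begin{equation}\label{eq:null}
\mu\big((N_u\cap N_v)\setminus Z\big)=0 .
\end{equation}
Hence $2D\le\mu(Y)+|Q'|t$. On the other hand,~\eqref{eq:star} gives
\[
2D>\tfrac23\mu(Y)+\tfrac43kt\ge\mu(Y)+(k-1)t .
\]
So $|Q'|=k$, and $Q\cup Q'$ is a clique of $\ell-2$ positive vertices in $N(u)\cap N(v)$.

Since $D\le\mu(Y)$,~\eqref{eq:star} also gives $D>kt\ge\mu(Z)$. We can therefore choose a positive vertex $y\in N_u\setminus Z$. Suppose that $N_y\cap(N_u\cup N_v)$ has no positive vertex outside $Z$. Then, by~\eqref{eq:null}, each positive vertex of $Y\setminus Z$ lies in at most one of $N_u,N_v,N_y$. This gives
\[
3D\le\mu(Y)+2\mu(Z)\le\mu(Y)+2kt,
\]
contrary to~\eqref{eq:star}. So there is such a vertex $z$, and $Q\cup Q'\cup\{y,z\}$ is the required clique. \qed

\section{Proofs for Theorem~\ref{THM:structure} and Corollary~\ref{CORO:profile}}\label{SEC:structure}

\begin{proof}[Proof of Theorem~\ref{THM:structure}]
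Put $\delta=\delta^+_{r-1}(\cH)$, and note that $\delta\ge r$. In this proof, a \textbf{block} is a set $N(S)$, where $S$ is a face of size $r-1$.

As observed in~\cite{LRW24}, every block is independent in $G_\cH$. Indeed, suppose that an edge contains two vertices $x,y\in N(S)$. Since $\delta\ge r$, we can replace its vertices in $S$ one at a time by vertices outside $S$. The resulting edge forms a copy of $\mathrm T_r$ with $S+x$ and $S+y$. We obtain two rules.
\begin{enumerate}[label=(\textbf{\alph*})]
\item\label{rule1} If a block contains a vertex of a face $S$ of size $r-1$, then it is disjoint from $N(S)$. In particular, for every edge $g$, the $r$ blocks $N(g-z)$ with $z\in g$ are pairwise disjoint.
\item\label{rule2} There are no $r+1$ pairwise disjoint blocks, because $\delta>\frac n{r+1}$.
\end{enumerate}

Fix an edge $e=\{x_1,\dots,x_r\}$, and put $A_i=N(e-x_i)$. Call a pair $\{i,j\}$ of distinct indices \textbf{mixed} if some block meets both $A_i$ and $A_j$. Call an index \textbf{pure} if it lies in no mixed pair.

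\begin{claim}\label{CLAIM:cycle}
Let $\{i,j\}$ be mixed, and let $R=e-x_i-x_j$. Then there are vertices $p,w,q$ such that $R+c+c'\in\cH$ for any two cyclically consecutive terms $c,c'$ of $(x_i,x_j,p,w,q)$.
\end{claim}
\begin{proof}
Let a block $A$ contain $p\in A_i$ and $q\in A_j$. Then $e'=R+x_j+p$ and $R+x_i+q$ are edges. Consider the $r+1$ blocks
\[
A,\qquad N(R+p),\qquad N(R+q),\qquad N(e'-x)\quad(x\in R).
\]
We have $p,q\in A$ and $x\in N(e'-x)$. By~\ref{rule1}, any two of these blocks are disjoint, except possibly $N(R+p)$ and $N(R+q)$. By~\ref{rule2}, those two have a common vertex $w$.
\end{proof}

\begin{claim}\label{CLAIM:one}
At most one pair is mixed.
\end{claim}
\begin{proof}
To a mixed pair $\{i,j\}$ we associate the cyclic list of five blocks
\[
N(R+x_i),\quad N(R+x_j),\quad N(R+p),\quad N(R+w),\quad N(R+q).
\]
By~\ref{rule1}, consecutive blocks are disjoint, so every vertex lies in at most two of the five. The first and third blocks contain $x_j$, and the second and fifth contain $x_i$.

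Suppose that there are two mixed pairs. We find a list of $2r+2$ blocks that covers every vertex at most twice. This gives $(2r+2)\delta\le2n$, a contradiction.

\textbf{Case 1}: the pairs are $\{1,2\}$ and $\{3,4\}$.
Take both lists, together with two copies of $A_h$ for each $h\ge5$. By~\ref{rule1}, each such $A_h$ is disjoint from the ten listed blocks. Every block of the first list other than the fourth contains $x_1$ or $x_2$, so by~\ref{rule1} it is disjoint from the entire second list. The same holds with the roles of the lists exchanged. Thus a vertex covered by both lists lies only in their fourth blocks.

\textbf{Case 2}: the pairs are $\{1,2\}$ and $\{1,3\}$.
Form both lists with $i=1$, and remove from each its second block, which is $A_1$. Add two copies of $A_h$ for each $h\ge4$. These are again disjoint from the listed blocks. The first and third blocks of the list for $\{1,2\}$ contain $x_2$, so they are disjoint from the entire list for $\{1,3\}$. The same holds with $2$ and $3$ exchanged. Thus a vertex covered by both lists lies only in fourth and fifth blocks. Within each list these two blocks are disjoint, so the vertex is covered exactly twice.
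\end{proof}

By Claim~\ref{CLAIM:one}, we may assume that the indices $1,\dots,r-2$ are pure. For such an index $i$, let $\mathcal N_i$ be the family of blocks that meet $A_i$, and let $V_i$ be its union. The families $\mathcal N_i$ are pairwise disjoint, by purity.

\begin{claim}\label{CLAIM:pure}
Let $i\le r-2$. Every edge $g$ has exactly one vertex $z$ in $V_i$, and $N(g-z)\in\mathcal N_i$.
\end{claim}
\begin{proof}
Every member of $\mathcal N_i$ is disjoint from the $r-1$ blocks $A_j$ with $j\ne i$. By~\ref{rule2}, any two members of $\mathcal N_i$ therefore intersect. By~\ref{rule2} again, $A_i$ meets $N(g-z)$ for some $z\in g$. Then $N(g-z)\in\mathcal N_i$, and so $z\in V_i$.

Suppose that another vertex $y\in g$ lies in a block $A\in\mathcal N_i$. Since $y\in g-z$, rule~\ref{rule1} shows that $A$ and $N(g-z)$ are disjoint. This is impossible, as both belong to $\mathcal N_i$.
\end{proof}

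Every vertex lies in an edge, so Claim~\ref{CLAIM:pure} also shows that $V_1,\dots,V_{r-2}$ are pairwise disjoint. Let $W$ be the set of remaining vertices. Since $V_i\supseteq A_i$, we have
\[
|W|\le n-(r-2)\delta<3\delta.
\]
Every edge $g$ has exactly two vertices $x,y$ in $W$, and $N(g-y)$ is a subset of $W$ consisting of neighbors of $x$. Hence $\delta(B)\ge\delta$.

Finally, suppose that $y_1y_2y_3$ is a triangle in $B$. Choose edges $g_i\supseteq\{y_i,y_{i+1}\}$, with indices modulo $3$. The block $N(g_i-y_{i+1})$ contains $y_{i+1}$, which belongs to $g_{i+1}-y_{i+2}$. By~\ref{rule1}, these three blocks are pairwise disjoint subsets of $W$. This contradicts $|W|<3\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORO:profile}]
Put $\delta=\delta^+_{r-1}(\cH)$. The proof above applies unchanged when $\cH$ has isolated vertices, provided that they are left out of $W$. It shows that $\cH$ is $(r-2+\chi(B))$-partite. If $\delta>n/(r-2+1/d)$ for some $d\ge\frac13$, then
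\[
\frac{\delta(B)}{|W|}\ge\frac{\delta}{n-(r-2)\delta}>d.
\]
Taking $d=\frac25,\frac{10}{29},\frac13$ and applying~\cite{AES74},~\cite{Jin95} and~\cite{BT}, respectively, gives the three statements.

For optimality, let $B$ be a triangle-free graph, and take the $r$-cliques of the join of $B$ with $r-2$ independent sets of size $\delta(B)$. The shadow graph is $K_{r+1}$-free, so this $r$-graph is $\mathrm T_r$-free. It has positive codegree $\delta(B)$ and needs $r-2+\chi(B)$ parts. For the first constant, let $B$ be a balanced blowup of $C_5$. For the second, let $B$ be a balanced blowup of H\"aggkvist's $4$-chromatic, triangle-free, $10$-regular graph on $29$ vertices~\cite{Hag82}. For the third, $\mathcal B_1$ with $\ell=r$ shows that the number of parts is unbounded below $\frac1{r+1}$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

Theorem~\ref{THM:main} bounds the number of parts above $\lambda_{\ell,r}$ for every clique $K_{\ell+1}$. We have obtained the exact structure only for $\ell=r$. For $r=2$ it is known for every $\ell$~\cite{GL11,Nik10}. We expect the same description in the remaining cases.

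\begin{conjecture}
Let $\ell>r\ge3$, and let $\cH$ be an $n$-vertex $r$-graph such that $G_\cH$ is $K_{\ell+1}$-free and $\delta^+_{r-1}(\cH)>\lambda_{\ell,r}\,n$. Then $G_\cH$ is homomorphic to the join of $K_{\ell-2}$ with an Andr\'asfai or Vega graph. In particular, $\cH$ is $(\ell+2)$-partite.
\end{conjecture}

By Theorem~\ref{THM:main}, an expansion $F^{(r)}$ has threshold zero exactly when $\chi(F)\le r$, or when $\chi(F)=r+1$ and $F$ is near-acyclic. For general $r$-graphs the shadow graph no longer carries all the relevant information.

\begin{problem}
Characterize the $r$-graphs $\mathcal F$ with $\delta^+_\chi(\mathcal F)=0$.
\end{problem}

\end{document}
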